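\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Interpolation with Curved Spectra]
{Interpolation with Curved Spectra: The Exponent of Hyperinterpolation Without Oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 41A05, 42A15; Secondary 41A63, 42B08, 65D05}

\keywords{Lagrange interpolation, Lebesgue constant, hyperinterpolation,
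convex spectrum, sampling at the critical density}

\begin{document}

\begin{abstract}
Hyperinterpolation of degree $n$ on the two-sphere has norm of the optimal order $n^{1/2}$, but it uses more nodes than the dimension of the polynomial space. Womersley and Sloan asked how close true interpolation can come. We answer the corresponding question on the torus for convex spectra bounded by two curved arcs and two parallel segments, such as a disc with two arbitrarily small caps removed. After changing each column of the dilated spectrum by a bounded number of frequencies, we construct interpolation nodes with Lebesgue constant $n^{1/2+o(1)}$. The general bound is of order $n^2$, and no projection has norm of order less than $n^{1/2}$. Curvature therefore does not force interpolation to lose a power of the degree against the Fourier projection. The proof uses the flat sides, and the problem remains open for the full disc and the sphere.
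\end{abstract}

\maketitle

\section{Introduction}

Let $\T\coloneqq\R/2\pi\Z$. For a finite set $\Omega\subset\Z^2$ with
$\Omega=-\Omega$, denote by $\cT(\Omega)$ the space of real trigonometric
polynomials with frequencies in $\Omega$. If $X\subset\T^2$ has $|\Omega|$
points, its Lebesgue constant $\Lambda(X,\Omega)$ is the least number such that
\[
\|f\|_\infty\leq\Lambda(X,\Omega)\max_X|f|,
\quad f\in\cT(\Omega).
\]
It is finite exactly when interpolation on $X$ is uniquely solvable, and it is
then the norm of the interpolation operator on $C(\T^2)$. We ask how small it can
be when $\Omega$ fills a large convex set with curved boundary.

The question comes from approximation on spheres. Castillo and
Rafaeli~\cite{CastilloRafaeli} recently proved two conjectures of Gautschi on
Jacobi zeros, which they trace to the search for constants in the theory of
hyperinterpolation. That operator was introduced by Sloan~\cite{Sloan} as a
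substitute for interpolation. On $S^2$ its uniform norm is of order $n^{1/2}$,
like that of the orthogonal projection; see Sloan and
Womersley~\cite{SloanWomersley}, Le Gia and Sloan~\cite{LeGiaSloan}, and
Reimer~\cite{Reimer}. The price is oversampling. Womersley and
Sloan~\cite{WomersleySloan} asked how far the gap between interpolation and
hyperinterpolation can be closed. The bound available to them for interpolation
was $(n+1)^2$, and the best nodes they computed, for $n<30$, showed linear growth.

On small scales, spherical polynomials behave like functions with spectrum in a
disc; see Huang~\cite{Huang}. The exponent $1/2$ is caused by the curvature of the
boundary of that disc, and it also governs the Fourier partial sums on $\T^2$
over smooth strictly convex sets~\cite{Liflyand}. The flat form of the question
is thus the following.

\begin{problem}\label{prob:main}
Let $\Omega$ fill the dilate $n\cK$ of a centrally symmetric planar convex body
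with curved boundary. Can the Lebesgue constant of interpolation in $\cT(\Omega)$
grow with the same exponent $1/2$ as the norm of the Fourier projection?
\end{problem}

Fekete points give the bound $|\Omega|\asymp n^2$. Krieg, Pozharska, Ullrich, and
Ullrich~\cite{KPUU} showed that, for an arbitrary space, twice as many points as
the dimension reduce the general bound to the order of its square root, but their
projection does not interpolate. Leja grids give polynomial bounds for arbitrary
lower sets; see Hofmann and Hecht~\cite{HofmannHecht}. The constructions of
optimal order known to us, such as the Padua points~\cite{Padua}, belong to
polygonal spectra. The $L^2$ theory draws the same line. Centrally symmetric convex
polygons have Riesz bases of exponentials, by Debernardi and
Lev~\cite{DebernardiLev}, whereas Ortega-Cerd\`a~\cite{OrtegaCerda} proved that
no convex domain with $C^2$ boundary has one. This might suggest that curvature
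is a serious obstacle in the uniform norm as well.

We show that it costs at most a factor $n^{o(1)}$, provided that the boundary also
contains a pair of flat sides. We know of no earlier nodes that attain the optimal
exponent for a curved spectrum. Our result falls short of the original question:
it covers neither the full disc nor the sphere.

The construction has two ingredients. First, on a horizontal row carrying more
points than it needs, the flat sides create linear relations among the values.
Moving the points up and down alternately turns these relations into a measurement
of any chosen band of frequencies. Second, one lattice of such measurements on two
opposite bands cancels the boundary to first order. The remainder is a problem of
the same kind with a much thinner spectrum, so the procedure can be repeated.

Several elements of the argument are borrowed. Successive division by sines
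follows the triangular use of lattices by Kozma and Nitzan~\cite{KozmaNitzan}.
Sampling two opposite bands together is classical bandpass
sampling~\cite{Bandpass}, and the matching of opposite sides also underlies the
results for polygons. Cutting a curved boundary into $n^{1/2}$ almost straight
pieces is familiar from the work of Fefferman~\cite{Fefferman}.

Section~\ref{sec:main} states the results. Section~\ref{sec:division} proves the
two decompositions that are iterated, and Section~\ref{sec:rows} describes what a
single row measures. The nodes are constructed in Section~\ref{sec:nodes} and
their Lebesgue constant is estimated in Section~\ref{sec:estimate}.
Section~\ref{sec:sharpness} gives the lower bound, and
Section~\ref{sec:unrounded} treats the unmodified spectrum.

\section{Main results}
\label{sec:main}

Let $\alpha>0$, and let $h\in C^2[-\alpha,\alpha]$ be even, concave, and positive
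on the closed interval. Put
\[
\cK\coloneqq\{(\xi_1,\xi_2):|\xi_1|\leq\alpha,\ |\xi_2|\leq h(\xi_1)\}.
\]
The flat sides of $\cK$ lie on the lines $\xi_1=\pm\alpha$ and may be arbitrarily
short. For an integer-valued function $H$ such that
\begin{equation}
nh(m/n)\leq H(m)\leq nh(m/n)+C,
\quad m\in\Z,\ |m|\leq\alpha n,
\label{eq:rounding}
\end{equation}
define
\[
\Omega_H\coloneqq\{(m,k)\in\Z^2:|m|\leq\alpha n,\ -H(-m)\leq k\leq H(m)\}.
\]
This set contains $n\cK\cap\Z^2$ and exceeds it by a bounded number of frequencies
in each column.

\begin{theorem}\label{thm:upper}
There is a constant $C$, depending only on $h$, with the following property. For
every sufficiently large $n$ there are a function $H$
satisfying~\eqref{eq:rounding} and a set $X\subset\T^2$ of exactly $|\Omega_H|$
points such that
\[
\Lambda(X,\Omega_H)\leq n^{1/2}\exp\bigl(C(\log\log n)^6\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
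Suppose that $h$ is not constant, and fix $C$. There is $c>0$ such that, for all
large $n$ and every $H$ satisfying~\eqref{eq:rounding}, every projection of
$C(\T^2)$ onto $\cT(\Omega_H)$ has norm at least $cn^{1/2}$.
\end{theorem}

The least Lebesgue constant for the spectra of Theorem~\ref{thm:upper} is therefore
$n^{1/2+o(1)}$ whenever $h$ is not constant. The main example is
$h(\xi)=\sqrt{1-\xi^2}$ with any $\alpha<1$, that is, a disc with two arbitrarily
small caps removed. By Jackson's theorem, the interpolants converge uniformly for
every function that is H\"older continuous of order greater than $1/2$. The bound
for Fekete points gives convergence only for smoothness greater than $2$.

The function $H$ is chosen in the proof, and we do not obtain the same bound for
the usual rounding $\lfloor nh(m/n)\rfloor$. The two corollaries below concern
$\cK$ itself.

\begin{corollary}\label{cor:norming}
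For all large $n$ there is a set $X\subset\T^2$ with at most
$|n\cK\cap\Z^2|+O(n)$ points such that
\[
\|f\|_\infty\leq n^{1/2+o(1)}\max_X|f|,
\quad f\in\cT(n\cK\cap\Z^2).
\]
\end{corollary}

In the plane, the critical density for sampling is Landau's value
$|\cK|/4\pi^2$; see~\cite{Landau}.

\begin{corollary}\label{cor:landau}
As $\delta\downarrow0$, there are periodic sets $X_\delta\subset\R^2$ of density
at most $(1+\delta)|\cK|/4\pi^2$ such that
\[
\sup_{\R^2}|f|\leq\delta^{-1/2-o(1)}\sup_{X_\delta}|f|
\]
for every bounded continuous $f$ whose Fourier transform is supported in $\cK$.
\end{corollary}

From now on $n$ is large, and $C$ and $c$ denote positive constants that depend
only on $h$ and may change from line to line.

\section{Division and pairing of frequency bands}
\label{sec:division}

By a \emph{polynomial} we mean a finite sum
\[
g(x,y)=\sum_{u,k}\widehat g(u,k)e^{i(ux+ky)}
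\]
with $u\in\Z$ and $|k|\leq Cn$, in which all $k$ belong to $\Z$ or all belong to
$\Z+1/2$. This coset is the \emph{class} of $g$. For $J\subset\Z$, let $P_J$ retain
the terms with $u\in J$. For odd $b$, write $P_b$ when $J=\{|u|\leq(b-1)/2\}$.
Intervals are intervals of integers, and their length is their cardinality. Define
\[
\|g\|_y\coloneqq\max_{|J|\leq\sqrt n}\ \sup_x|P_Jg(x,y)|,
\quad
\|g\|\coloneqq\sup_y\|g\|_y,
\]
where $J$ runs over intervals.

Every $P_J$ with $J$ an interval is a contraction for $\|\cdot\|_y$. Conjugation,
translation in $x$, and multiplication by $e^{iux}$ are isometries. Hence
$\|Vg\|_y\leq\|V\|_A\|g\|_y$, where $\|V\|_A$ is the sum of the moduli of the
Fourier coefficients of $V=V(x)$. If the frequencies $u$ of $g$ are partitioned
into intervals $I$ of length at least $\sqrt n/2$, then
$\|g\|\leq4\max_I\|P_Ig\|$. If $|u|\leq Cn$ for all of them, then
\begin{equation}
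\|g\|_\infty\leq C\sqrt n\,\|g\|.
\label{eq:sup}
\end{equation}
This inequality is the only source of the factor $n^{1/2}$ in
Theorem~\ref{thm:upper}.

Let $Q$ be the odd member of $\{n,n+1\}$. A \emph{slope} is a number
$\lambda\in Q^{-1}\Z$ with $|\lambda|\leq C$. We associate with it the odd function
$\ell(u)$, the integer nearest to $\lambda u$. No ties occur, because $Q$ is odd.

\begin{lemma}\label{lem:multiplier}
For $|\zeta|\leq\pi$, the Fourier multiplier $e^{i\ell(u)\zeta}$ has norm at most
$C\log n$ with respect to $\|\cdot\|_y$.
\end{lemma}

\begin{proof}
Write $\ell(u)=\lambda u-r/Q$, where $r\equiv Q\lambda u\pmod Q$ and $|r|<Q/2$.
The function $r\mapsto e^{-ir\zeta/Q}$ has bounded variation on $\Z/Q\Z$. It
therefore equals $\sum_{|j|<Q/2}a_je^{2\pi ijr/Q}$ with $|a_j|\leq C/(1+|j|)$. Thus
$e^{i\ell(u)\zeta}=\sum_ja_je^{i\lambda(\zeta+2\pi j)u}$ is a combination of
translations with total mass at most $C\log n$.
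\end{proof}

An \emph{edge} is a function $B$ on a finite symmetric set of integers, with values
in one class and $|B|\leq Cn$. Let $\cT(B)$ be the space of real polynomials of
that class whose frequencies satisfy
\[
-B(-u)\leq k\leq B(u).
\]
We call $B$ \emph{admissible} if $B\geq\ell-1/2$ for some slope. If $B=\ell-1/2$,
then $\cT(B)=\{0\}$. The \emph{phase} of a lattice $Y=y_0+(2\pi/q)\Z$, where
$1\leq q\leq Cn$ is an integer, is
\[
\psi(y)\coloneqq q(y-y_0)/2.
\]
We regard $Y$ as a set of $q$ rows of $\T^2$.

\begin{lemma}[Division]\label{lem:division}
Let $B$ be admissible and $w\in\cT(B+q/2)$. Then
\[
w=s\sin\psi+w_0,
\quad
\|w_0\|\leq C\log^2n\,\max_{y\in Y}\|w\|_y,
\]
with $s\in\cT(B)$ and $w_0\in\cT(B+q/2)$.
\end{lemma}

\begin{proof}
Write $w=\sum_uw_u(y)e^{iux}$. Let $D(\zeta)=\sum e^{ik\zeta}$, summed over the $q$
numbers $k$ in the class of $w$ with $-q/2<k\leq q/2$. The polynomial
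\[
w_1(x,y)\coloneqq\frac1q\sum_{y'\in Y\bmod2\pi}D(y-y')
\sum_ue^{i\ell(u)(y-y')}w_u(y')e^{iux}
\]
agrees with $w$ on the rows of $Y$. Its frequencies satisfy
$-q/2<k-\ell(u)\leq q/2$, so admissibility gives
$-B(-u)-q/2\leq k\leq B(u)+q/2$. Since $q^{-1}\sum_{y'}|D(y-y')|\leq C\log n$,
Lemma~\ref{lem:multiplier} gives the required bound for $w_0\coloneqq\Re w_1$.
Each Fourier coefficient of $w-w_0$ in $x$ vanishes on $Y$ and is therefore
divisible by $\sin\psi$. The division shortens its spectrum by $q/2$ at each end.
\end{proof}

\begin{lemma}[Pairing]\label{lem:pairing}
Let $B_+$ and $B_-$ be admissible edges on the same set, possibly for different
slopes, with
\begin{equation}
|B_+-B_-|\leq q/2.
\label{eq:fit}
\end{equation}
Let $z$ be a complex polynomial, of the same class as $B_-$ and $B_++q/2$, whose
frequencies satisfy
\begin{equation}
-B_-(-u)\leq k\leq B_+(u)+q/2.
\label{eq:zspectrum}
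\end{equation}
Then $\Re z\in\cT(B_++q/2)$, and there are $s\in\cT(B_+)$ and $t\in\cT(B_-)$ such
that
\[
z=-ie^{i\psi}s+it+z_0,
\quad
\|z_0\|\leq C\log^4n\,\max_{y\in Y}\|\Re z\|_y.
\]
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{eq:fit}. Lemma~\ref{lem:division} gives
$\Re z=s\sin\psi+w_0$. Let $\ell$ belong to the slope of $B_-$, and obtain $z_0$
from $w_0$ by the multiplier $1+\operatorname{sgn}(k-\ell(u))$. Since $\ell$ is odd,
$\Re z_0=w_0$. Since $B_-$ is admissible, $z_0$ satisfies~\eqref{eq:zspectrum}. On
the frequencies that occur, the multiplier equals
\[
\frac1{2\pi}\int_{-\pi}^{\pi}
\Bigl(\sum_{|j|\leq Cn}(1+\operatorname{sgn}j)e^{-ij\zeta}\Bigr)
e^{ik\zeta}e^{-i\ell(u)\zeta}\,d\zeta,
\]
where $j$ runs over the class of $z$. The sum has $L^1$ norm at most $C\log n$, so
$\|z_0\|\leq C\log^2n\,\|w_0\|$ by Lemma~\ref{lem:multiplier}.

The polynomial $-ie^{i\psi}s$ has real part $s\sin\psi$, and it
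satisfies~\eqref{eq:zspectrum} by~\eqref{eq:fit}. Consequently
$z-z_0+ie^{i\psi}s=it$ with $t$ real. The spectrum of $t$ is symmetric and obeys
the lower bound in~\eqref{eq:zspectrum}, whence $t\in\cT(B_-)$.
\end{proof}

Where $\sin\psi\neq0$, the two remainders can be recovered on a single row:
\begin{equation}
s=\frac{\Re(z-z_0)}{\sin\psi},
\quad
t=\Im(z-z_0)+\cot\psi\,\Re(z-z_0).
\label{eq:recover}
\end{equation}

\section{Displaced rows}
\label{sec:rows}

Put $a\coloneqq\lfloor\alpha n\rfloor$ and $N\coloneqq2a+1$. In this section $f$ is
a real polynomial with horizontal frequencies in $[-a,a]$.

Let $x_l=x_0+2\pi l/M$, $0\leq l<M$, where $M\geq\sqrt n$. For data $d=(d_l)$ and an
interval $J$ with $|J|\leq\sqrt n$, put
\[
A_Jd(x)\coloneqq\frac1M\sum_ld_l\sum_{u\in J}e^{iu(x-x_l)}.
\]
We use two standard facts. First, $|A_Jd|\leq C\log n\,\max|d_l|$. Second, if
$d_l=g(x_l)$, then
\begin{equation}
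A_Jd(x)=\sum_{\kappa\in\Z}e^{-i\kappa M(x-x_0)}P_{J+\kappa M}\,g(x).
\label{eq:alias}
\end{equation}
In particular, if $|f|\leq D$ at $N$ equally spaced points of the row $y$, then
\begin{equation}
\|f\|_y\leq CD\log n.
\label{eq:fullrow}
\end{equation}
We call such a set of points a \emph{full row}. The next lemma shows that $b$
further points buy exactly $b$ further Fourier coefficients, which can be chosen
with great freedom.

\begin{lemma}\label{lem:displaced}
Let $b\leq N$ be odd and $0<\eta\leq1$. Let $V$ be a real trigonometric polynomial
of degree at most $a$ with $\|V\|_A\leq1$. Put $M\coloneqq N+b$ and
$x_l\coloneqq2\pi l/M$. If $|f|\leq D$ at the points
\begin{equation}
\Bigl(x_l,\ y+(-1)^l\frac{\eta}{n}V(x_l)\Bigr),
\quad 0\leq l<M,
\label{eq:displaced}
\end{equation}
then
\[
\|f\|_y+\frac1n\bigl\|P_b(V\partial_yf)\bigr\|_y
\leq C\Bigl(\frac{D\log n}{\eta}+\eta\|f\|\Bigr).
\]
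\end{lemma}

\begin{proof}
By Taylor's formula, the values of $f$ at these points are
\[
d_l=\sum_{r\geq0}(-1)^{lr}g_r(x_l,y),
\quad
g_r\coloneqq\frac{(\eta V/n)^r}{r!}\,\partial_y^rf.
\]
Bernstein's inequality gives $\|g_r\|\leq(C\eta)^r\|f\|/r!$, and $g_r$ has degree
at most $(r+1)a$ in $x$. The number $M$ is even, and $(-1)^l=e^{iMx_l/2}$.
By~\eqref{eq:alias}, the $r$th term contributes at most $C(r+1)\|g_r\|$ both to
$A_Jd$ and to $A_J\widetilde d$, where $\widetilde d_l\coloneqq(-1)^ld_l$.

If $J\subset[-a,a]$, the term $r=0$ contributes exactly $P_Jf$ to $A_Jd$. Hence
$\|f\|_y\leq C(D\log n+\eta\|f\|)$.

Now let $J\subset\{|u|\leq(b-1)/2\}$ and consider $A_J\widetilde d$. The term $r=0$
contributes nothing, because $m+M/2\equiv u\pmod M$ forces
$|m|\geq M/2-(b-1)/2=a+1$. The term $r=1$ contributes exactly $P_Jg_1$, because
$2a<M-(b-1)/2$. Therefore $\|P_bg_1\|_y\leq C(D\log n+\eta^2\|f\|)$, and it remains
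to divide by $\eta$.
\end{proof}

We also need shorter rows without displacement.

\begin{lemma}\label{lem:short}
Let $b=2r+1$, and let $m_0>r$ be an integer with $m_0\geq cn$. Let $f'$ and $f''$
be the parts of $f$ with $|m|>m_0+r$ and $|m|\geq m_0-r$, respectively. If
$\theta\in\Z$ and $|f|\leq D$ at the points
\begin{equation}
\Bigl(\frac{\theta y+\pi l}{m_0},\ y\Bigr),
\quad 0\leq l<2m_0,
\label{eq:short}
\end{equation}
then
\begin{align*}
\|f-f''\|_y&\leq C\bigl(D\log n+\|f''\|\bigr),\\
\bigl\|\Re P_b(e^{i(\theta y-m_0x)}f)\bigr\|_y&\leq C\bigl(D\log n+\|f'\|\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Here $M=2m_0$, so the sum~\eqref{eq:alias} has boundedly many nonzero terms. The
first estimate follows by taking $J\subset\{|m|<m_0-r\}$.

For the second, put $z\coloneqq P_b(e^{i(\theta y-m_0x)}f)$. Then
$f''-f'=2\Re(e^{i(m_0x-\theta y)}z)$, which equals $2(-1)^l\Re z$ at the $l$th
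point. Multiply the data by $(-1)^l=e^{i(m_0x_l-\theta y)}$ and take
$J\subset[-r,r]$. The part $f-f''$ contributes nothing, the part $f''-f'$
contributes $2P_J\Re z$, and the part $f'$ contributes at most $C\|f'\|$.
\end{proof}

\section{The node set}
\label{sec:nodes}

Put $\varphi(m)\coloneqq nh(m/n)$ and $\tau\coloneqq\log\log n$. The construction
depends on a small constant $\varepsilon>0$, determined by $h$, and on a parameter
$\eta\in(0,1]$ that is chosen at the end of Section~\ref{sec:estimate}. The
constants $C_1$ and $\Gamma$ below are fixed before $\varepsilon$.

\subsection*{Scales and intervals}

We use lengths $\beta_1>\dots>\beta_{\nu_1}$ and write
$\mu_\nu\coloneqq n/\beta_\nu$. Choose them so that
\[
\beta_1=\varepsilon n,
\quad
\beta_{\nu_1}=\sqrt n,
\quad
e^{\tau^3}\leq\mu_{\nu_0}\leq e^{5\tau^3/4}
\]
for some $1<\nu_0<\nu_1$, and
\[
16\leq\frac{\mu_{\nu+1}}{\mu_\nu}\leq256\quad(\nu<\nu_0),
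\qquad
\mu_{\nu+1}=\mu_\nu^{5/4}\quad(\nu\geq\nu_0).
\]
This is done by working backwards from $\nu_1$. One has $\nu_0\leq C\tau^3$ and
$\nu_1-\nu_0\leq C\tau$.

An interval of odd length $b\geq8\beta$, with $\beta$ large, can be divided
symmetrically about its centre into an odd number of intervals whose lengths are
odd and lie in $[\beta/2,2\beta]$. Indeed, let $p'$ be an odd integer nearest to
$b/\beta$, and write $b=p'l+2r$ with $l$ odd and $0\leq r<p'$. Then use $r$
intervals of length $l+2$ and $p'-r$ of length $l$. Divide $[-a,a]$ in this way
with $\beta=\beta_1$ to obtain the intervals of level $1$. Divide each interval of
level $\nu<\nu_1$ with $\beta=\beta_{\nu+1}$ to obtain its \emph{children}.

Each interval $I$ has an integer centre $m_I$ and an odd length $b_I$. Choose a
slope nearest to $h'(m_I/n)$, and let $\ell_I$ be the associated function. On each
interval of the last level, define
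\[
H(m_I+u)\coloneqq\lceil\varphi(m_I)\rceil+C_0+\ell_I(u).
\]
By Taylor's formula,~\eqref{eq:rounding} holds for a suitable integer constant
$C_0$.

Denote the intervals of level $1$ by $I_{-p},\dots,I_p$, from left to right, and
their centres by $m_j$. For $0\leq j\leq p$, let $\varphi_j$ be the value of
$\varphi$ at the right endpoint of $I_j$, and put $\varphi_{-1}\coloneqq\varphi_0$.
Set
\[
L_\nu\coloneqq C_1\beta_\nu^2/n=C_1n\mu_\nu^{-2}.
\]
By Taylor's formula again, we may fix $C_1\geq100$, depending only on $h$, so that
\begin{equation}
|H(m_I+u)-H(m_I)-\ell_I(u)|\leq\frac{L_\nu}{100}
\label{eq:taylor}
\end{equation}
on every interval of level $\nu$, and
$|H(\pm m_j)-(\varphi_j+\varphi_{j-1})/2|\leq L_1/100$ for $0\leq j\leq p$.

We shall attach to every interval a number $c_I\in\frac12\Z$ and the edge
\[
B_I(u)\coloneqq H(m_I+u)-c_I,
\quad |u|\leq(b_I-1)/2.
\]
With $e_I\coloneqq B_I-\ell_I+1/2$, these numbers will satisfy
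\begin{equation}
L_\nu\leq e_I\leq3L_\nu\quad\text{at level }\nu<\nu_1,
\qquad
e_I=0\quad\text{at level }\nu_1.
\label{eq:thickness}
\end{equation}
In particular, every $B_I$ is admissible. At the last level we take
$c_I\coloneqq H(m_I)+1/2$.

\subsection*{The first level}

Let $g$ be a power of $2$ with $L_1/(200p)<g\leq L_1/(100p)$. For $0\leq j\leq p$,
let $N_j$ be the largest multiple of $g$ not exceeding $2\varphi_j-4L_1-6jg$. Put
$N_{-1}\coloneqq N_0$ and
\[
c_{I_{\pm j}}\coloneqq\frac{N_j+N_{j-1}}4,
\qquad
q_j\coloneqq N_{j-1}-N_j\quad(1\leq j\leq p).
\]
Then $(\varphi_j+\varphi_{j-1})/2-c_{I_{\pm j}}$ lies in $[2L_1,2L_1+4pg]$, which
gives~\eqref{eq:thickness} at level $1$. The function $\varphi$ is even and
nonincreasing on $[0,a]$, and $g\geq cn$. Hence, for $1\leq j\leq p$,
\begin{equation}
|B_{I_j}-B_{I_{-j}}|\leq\varphi_{j-1}-\varphi_j+C
\leq\varphi_{j-1}-\varphi_j+\tfrac52g\leq q_j/2.
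\label{eq:fit-first}
\end{equation}

Let $\Gamma\coloneqq(2^{21})!$. For small $\varepsilon$ we have $N_p\geq nh(\alpha)$.
Choose $R=\Gamma2^i$ with $N_p/4<R\leq N_p/2$. If $\varepsilon$ is small enough,
then $2^i\geq2L_1$, so $g$ divides $R$. Put $q_{p+1}\coloneqq N_p-R$. The
\emph{main lattice} is
\[
Y\coloneqq(2\pi/R)\Z.
\]
For $1\leq j\leq p+1$, choose a lattice $Y_j$ of $q_j$ rows, with phase $\psi_j$.
All the numbers $R,q_1,\dots,q_{p+1}$ are bounded multiples of $g$. These lattices
therefore lie in translates of a single lattice with at most $Cn$ rows. We take
$p+2$ equally spaced translates, and then
\begin{equation}
\text{the sine of each of the $p+2$ phases has modulus $\geq c$ on the other lattices.}
\label{eq:separated}
\end{equation}
For $0\leq j\leq p$, put
\[
\omega_j\coloneqq\prod_{i=j+1}^{p+1}\sin\psi_i.
\]
Note that $R+q_{j+1}+\dots+q_{p+1}=N_j$.

\subsection*{Steps}

Let $I$ have level $\nu<\nu_1$. A \emph{step} $S$ with parent $I$, also said to
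have level $\nu$, is of one of two kinds.
\begin{enumerate}
\item It consists of two children $I^\pm$ with centres $m_I\pm v$, where $v>0$. Put
\[
\theta\coloneqq c_{I^-}-c_I,
\quad
q\coloneqq2(c_{I^+}+c_{I^-}-2c_I).
\]
\item It consists of the central child, which we denote by $I^+$. Put
$v\coloneqq0$, $\theta\coloneqq0$, and $q\coloneqq2(c_{I^+}-c_I)$.
\end{enumerate}
In both cases $b$ denotes the length of the children. We add the subscript $S$ when
necessary.

If $\nu+1<\nu_1$, choose the numbers $c_{I^\pm}$ so that
$|e_{I^\pm}(0)-2L_{\nu+1}|\leq L_{\nu+1}/2$. Then~\eqref{eq:thickness} follows
from~\eqref{eq:taylor}. If $\nu<\nu_0$, use the remaining freedom in $c_{I^+}$ to
make $q$ a multiple of $g_\nu$, the power of $2$ in $(L_{\nu+1}/2,L_{\nu+1}]$.

For a step of the first kind,
\begin{equation}
B_I(v+u)+\theta=B_{I^+}(u)+q/2,
\quad
B_I(-v+u)-\theta=B_{I^-}(u).
\label{eq:edges}
\end{equation}
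It follows that
\[
B_{I^+}(u)+q/2+B_{I^-}(-u)+1=e_I(v+u)+e_I(-v-u)\in[2L_\nu,6L_\nu].
\]
On the other hand, $0\leq B_{I^\pm}(u)+B_{I^\pm}(-u)+1\leq6L_{\nu+1}$, and
$L_{\nu+1}\leq L_\nu/256$. Subtracting, we find that $B_{I^+}$ and $B_{I^-}$
satisfy~\eqref{eq:fit}. Taking $u=0$, we obtain
\begin{equation}
L_\nu\leq q\leq12L_\nu.
\label{eq:qsize}
\end{equation}
For a step of the second kind, the first identity in~\eqref{eq:edges} still holds,
and~\eqref{eq:qsize} follows from $q/2=e_I(0)-e_{I^+}(0)$.

The \emph{ancestry} of an interval or a step consists of the steps that lead to it
from level $1$.

\begin{lemma}\label{lem:hosts}
To each step $S$ one can assign a lattice $Y_S$ of $q_S$ rows, with phase $\psi_S$,
and $q_S$ rows of the main lattice, called its hosts, so that the following hold.
\begin{enumerate}
\item No row is used twice as a host.
\item If $S$ has level $\nu<\nu_0$, its hosts are the rows of $Y_S$. If
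$\nu\geq\nu_0$, each row of $Y_S$ has its own host within distance
$\Delta_\nu\coloneqq\mu_\nu^{7/4}/n$.
\item On the hosts of $S$, one has $|\sin\psi_{S'}|\geq\delta_{S'}$ for every $S'$
in the ancestry of $S$. Here $\delta_{S'}\coloneqq q_{S'}/R\geq e^{-C\tau^3}$ if
$S'$ has level below $\nu_0$, and $\delta_{S'}\coloneqq\tau^{-2}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The rows of $Y$ with even index form a cyclic group of order $R/2$. We use them for
the levels $\nu<\nu_0$. For such a step, $g_\nu$ divides $q$ and
$q\leq2^{21}g_\nu$ by~\eqref{eq:qsize}. Hence $q$ divides $\Gamma g_\nu$, which
divides $R/2$. We reserve for each step a coset of the subgroup of order
$\Gamma g_\nu$. The total number of rows required is at most
\[
\sum_{\nu<\nu_0}\frac{2N}{\beta_{\nu+1}}\,\Gamma L_{\nu+1}
\leq N\Gamma C_1\varepsilon\leq R/2
\]
when $\varepsilon$ is small. Since these subgroups form a chain, the cosets can be
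chosen disjoint, beginning with the largest. Let $Y_S$ be a coset of the subgroup
of order $q$ inside the reserved coset. On every row of $Y$ outside $Y_S$ one has
$|\sin\psi_S|\geq\sin(\pi q/R)\geq q/R$, and $q/R\geq c\mu_{\nu_0}^{-2}$.

For the levels $\nu\geq\nu_0$, take $Y_S\coloneqq(2\pi/q)\Z$ and choose the hosts
one at a time among the rows of odd index, in order of increasing level. At least
$cn\Delta_\nu$ such rows lie within distance $\Delta_\nu$ of a given point. A step
$S'$ of level at least $\nu_0$ in the ancestry has
$q_{S'}\Delta_\nu\geq L_{\nu-1}\Delta_\nu\geq1$. It therefore excludes at most
\[
Cq_{S'}\Delta_\nu\Bigl(1+\frac{n}{\tau^2q_{S'}}\Bigr)
\leq C(\mu_{\nu_0}^{-2}+\tau^{-2})\,n\Delta_\nu
\]
of these rows, and there are at most $C\tau$ such steps. The number of rows already
occupied is at most
\[
C\sum_{\kappa=\nu_0}^{\nu}\mu_{\kappa+1}(1+L_\kappa\Delta_\nu)
\leq C\bigl(\mu_\nu^{5/4}+\mu_{\nu_0}^{-3/4}n\Delta_\nu\bigr).
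\]
Both losses are $o(n\Delta_\nu)$, so a host is always available.
\end{proof}

\subsection*{Displacements and nodes}

Call $y\in Y$ \emph{good} for $I$ if $|\sin\psi_S(y)|\geq\delta_S$ for all $S$ in
the ancestry of $I$. For such $y$ we define a real trigonometric polynomial
$V_{I,y}(x)$, following~\eqref{eq:recover}. At level $1$, put
$V_{I_0,y}\coloneqq1/\omega_0(y)$ and, for $1\leq j\leq p$,
\[
V_{I_j,y}\coloneqq\frac{\Re W}{\sin\psi_j},
\quad
V_{I_{-j},y}\coloneqq\Im W+\cot\psi_j\,\Re W,
\quad\text{where }
W\coloneqq\frac{e^{i(q_jy/4-m_jx)}}{\omega_j(y)}.
\]
For a step $S$ with parent $I$, put
$W_{S,y}\coloneqq e^{i(\theta y-vx)}V_{I,y}$ and
\[
V_{I^+,y}\coloneqq\frac{\Re W_{S,y}}{\sin\psi_S},
\quad
V_{I^-,y}\coloneqq\Im W_{S,y}+\cot\psi_S\,\Re W_{S,y},
\]
omitting the second definition for a central step. By induction,
$\deg V_{I,y}+(b_I-1)/2\leq a$. Each step multiplies the norm $\|\cdot\|_A$ by at
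most $2/\delta_S$. Consequently $W_{S,y}$ has degree at most $a$, and
\[
\|W_{S,y}\|_A\leq\mathcal A\coloneqq e^{C\tau^6}.
\]

The list of nodes $X$ consists of the following points.
\begin{enumerate}
\item On each host $y$ of a step $S$, the $N+b_S$ points~\eqref{eq:displaced} with
$V=\Re W_{S,y}/\mathcal A$.
\item On every other row of $Y$, and on every row of $Y_{p+1}$, a full row.
\item On each row of $Y_j$, $1\leq j\leq p$, the $2m_j$ points~\eqref{eq:short}
with $m_0=m_j$ and $\theta=q_j/4$.
\end{enumerate}

\begin{lemma}\label{lem:count}
The list $X$ has exactly $|\Omega_H|$ entries.
\end{lemma}

\begin{proof}
Let $\Sigma_\nu\coloneqq\sum2c_Ib_I$, summed over the intervals of level $\nu$. Since
$2m_j=b_{I_0}+2\sum_{0<i<j}b_{I_i}+b_{I_j}$ and $N_j=N_p+\sum_{i=j+1}^pq_i$, we have
\[
N_pN+\sum_{j=1}^p2m_jq_j
=N_0b_{I_0}+\sum_{j=1}^p(N_j+N_{j-1})b_{I_j}
=\Sigma_1.
\]
This counts all entries except the $b_S$ additional ones on each host. By the
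definition of $q_S$, the steps of level $\nu$ add
$\sum q_Sb_S=\Sigma_{\nu+1}-\Sigma_\nu$ entries. Finally, since each $\ell_I$ is odd,
\[
\Sigma_{\nu_1}=\sum_I(2H(m_I)+1)b_I=\sum_{|m|\leq a}(2H(m)+1)=|\Omega_H|.
\qedhere
\]
\end{proof}

\section{The interpolation estimate}
\label{sec:estimate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $f\in\cT(\Omega_H)=\cT(H)$ and $D\coloneqq\max_X|f|$. We write $\cE$ for any
quantity bounded by
\[
e^{C\tau^6}\Bigl(\frac D\eta+\eta\|f\|\Bigr),
\]
with $C$ independent of $n$, $\eta$, and $f$. Our aim is to prove $\|f\|\leq\cE$.

\smallskip
\emph{The main lattice.}
By~\eqref{eq:fullrow} and Lemma~\ref{lem:displaced}, $\|f\|_y\leq\cE$ on $Y$.
Lemma~\ref{lem:division}, with slope zero, gives
\[
f=F\sin(Ry/2)+f_0,
\quad
F\in\cT(H-R/2),
\quad
\|f_0\|\leq\cE.
\]
On $Y$ we have $\partial_yf=\pm(R/2)F+\partial_yf_0$, where $R\geq cn$ and
$\|\partial_yf_0\|\leq n\cE$. Lemma~\ref{lem:displaced} therefore yields
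\begin{equation}
\bigl\|\Re P_{b_S}(W_{S,y}F)\bigr\|_y\leq\cE
\quad\text{on every host $y$ of every step $S$.}
\label{eq:reading}
\end{equation}

We now prove that $\|P_{I_j}f\|\leq\cE$ for $j=p,p-1,\dots,0$. The same bound then
holds for $I_{-j}$, by conjugation. Since $p$ is bounded, the constant in $\cE$ may
increase at each stage. Fix $j$ and assume the bound for all larger indices.

\smallskip
\emph{The first level.}
Put $F_j\coloneqq P_{I_j\cup I_{-j}}F$. By~\eqref{eq:fullrow}, the first estimate of
Lemma~\ref{lem:short}, and~\eqref{eq:separated}, we have $\|F_j\|_y\leq\cE$ on each
of $Y_{j+1},\dots,Y_{p+1}$. Apply Lemma~\ref{lem:division} to these lattices in
turn, using~\eqref{eq:separated} to bound each quotient on the remaining ones. The
edges are admissible for the slope zero, because $H\geq N_j/2$ on
$I_j\cup I_{-j}$. We obtain
\begin{equation}
\|F_j-\omega_jG_j\|\leq\cE,
\quad
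G_j\in\cT(H-N_j/2),
\label{eq:Gj}
\end{equation}
where the edge is restricted to $I_j\cup I_{-j}$.

If $j=0$, put $r_{I_0}\coloneqq G_0\in\cT(B_{I_0})$. If $j\geq1$, put
\[
z\coloneqq P_{b_{I_j}}\bigl(e^{i(q_jy/4-m_jx)}G_j\bigr).
\]
This polynomial satisfies~\eqref{eq:zspectrum} with $B_\pm=B_{I_{\pm j}}$ and
$q=q_j$, and~\eqref{eq:fit} is~\eqref{eq:fit-first}. The second estimate of
Lemma~\ref{lem:short}, together with~\eqref{eq:separated} and~\eqref{eq:Gj}, gives
$\|\Re z\|_y\leq\cE$ on $Y_j$. Let $r_{I_j}$ and $r_{I_{-j}}$ be the polynomials $s$
and $t$ supplied by Lemma~\ref{lem:pairing}. In either case,
\begin{equation}
\|P_{I_j}f\|\leq\cE+C\bigl(\|r_{I_j}\|+\|r_{I_{-j}}\|\bigr).
\label{eq:top}
\end{equation}

\smallskip
\emph{The recursion.}
In the rest of this stage, $I$ runs over $I_{\pm j}$ and their descendants. Suppose
that $r_I\in\cT(B_I)$ has been defined, and let $S$ be a step with parent $I$. Put
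\[
z_S\coloneqq P_b\bigl(e^{i(\theta y-vx)}r_I\bigr),
\quad
w_S\coloneqq\Re z_S,
\quad
\rho_S\coloneqq\max_{y\in Y_S}\|w_S\|_y.
\]
By~\eqref{eq:edges}, Lemma~\ref{lem:pairing} applies to $z_S$ if $S$ is of the first
kind, and Lemma~\ref{lem:division} applies to $z_S=w_S$ if $S$ is central. Define
$r_{I^+}\coloneqq s$ and, in the first case, $r_{I^-}\coloneqq t$. At the last level
$r_I=0$, by~\eqref{eq:thickness}. Since the children partition $I$,
\begin{equation}
\|r_I\|\leq C\max_{I'\text{ child of }I}\|r_{I'}\|
+C\log^4n\max_{S\text{ with parent }I}\rho_S.
\label{eq:upward}
\end{equation}

To bound $\rho_S$, we measure how well $r_I$ is represented by $F$. Let
\[
d_I\coloneqq\sup_{y\text{ good for }I}
\bigl\|r_I-P_{b_I}(V_{I,y}F)\bigr\|_y.
\]
At level $1$, relations~\eqref{eq:recover}, \eqref{eq:separated},
and~\eqref{eq:Gj} give $d_I\leq\cE$. For a step $S$ with parent $I$, the band of
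length $b$ about $v$ lies inside the band selected by $P_{b_I}$. Hence
\[
\bigl\|z_S-P_b(W_{S,y}F)\bigr\|_y\leq d_I
\quad\text{whenever $y$ is good for $I$.}
\]
Combining this with~\eqref{eq:recover}, or with Lemma~\ref{lem:division} for a
central step, we obtain
\begin{equation}
d_{I^\pm}\leq\frac{C}{\delta_S}\bigl(d_I+\rho_S\log^4n\bigr).
\label{eq:downward}
\end{equation}
The hosts of $S$ are good for $I$, so~\eqref{eq:reading} also gives
\begin{equation}
\|w_S\|_y\leq\cE+d_I
\quad\text{on the hosts of $S$.}
\label{eq:onhosts}
\end{equation}
Here $\cE$ is the same for all steps.

\smallskip
\emph{The levels below $\nu_0$.}
The hosts are the rows of $Y_S$, and so $\rho_S\leq\cE+d_I$.
By~\eqref{eq:downward}, each of these $O(\tau^3)$ levels costs a factor
$e^{C\tau^3}$. Thus $d_I\leq\cE$ up to level $\nu_0$, and $\rho_S\leq\cE$ below that
level.

\smallskip
\emph{The remaining levels.}
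Let $S$ have level $\nu\geq\nu_0$, and let $\lambda$ be the slope of $I^+$. Since
$w_S\in\cT(B_{I^+}+q/2)$, its frequencies satisfy $|k-\lambda u|\leq CL_\nu$. Apply
Bernstein's inequality to each $P_Jw_S$ in the direction $(-\lambda,1)$. Because
$\|\cdot\|_y$ is invariant under translation in $x$, this gives
\[
\|w_S\|_y\leq\|w_S\|_{y'}+CL_\nu|y-y'|\,\|w_S\|.
\]
Let $U$ be the largest of the norms $\|r_I\|$ at the levels $\nu\geq\nu_0$. We have
$\|w_S\|\leq U$ and $L_\nu\Delta_\nu\leq Ce^{-\tau^3/4}$. Hence~\eqref{eq:onhosts}
implies
\[
\rho_S\leq\cE+d_I+Ce^{-\tau^3/4}U.
\]
There are $O(\tau)$ of these levels, and each costs a factor $e^{C\tau}$
in~\eqref{eq:downward}. All the numbers $\rho_S$ at these levels are therefore at
most $e^{C\tau^2}(\cE+e^{-\tau^3/4}U)$. Iterating~\eqref{eq:upward} from the last
level, we find that
\[
U\leq e^{C\tau^2}\bigl(\cE+e^{-\tau^3/4}U\bigr).
\]
For large $n$ the last term can be absorbed. Thus $U\leq\cE$.

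Iterating~\eqref{eq:upward} through the first $\nu_0$ levels costs a factor
$C^{\nu_0}\log^4n$, and gives $\|r_{I_{\pm j}}\|\leq\cE$. By~\eqref{eq:top}, the
induction on $j$ is complete.

\smallskip
\emph{Conclusion.}
We have proved that
\[
\|f\|\leq e^{C_2\tau^6}\Bigl(\frac D\eta+\eta\|f\|\Bigr)
\]
with $C_2$ independent of $\eta$. Choose $\eta\coloneqq\frac12e^{-C_2\tau^6}$. Then
$\|f\|\leq4e^{2C_2\tau^6}D$, and~\eqref{eq:sup} gives
\[
\|f\|_\infty\leq C\sqrt n\,e^{2C_2\tau^6}\max_X|f|.
\]
In particular, evaluation on $X$ is injective. By Lemma~\ref{lem:count}, the entries
of $X$ are then distinct, and their number is the dimension of $\cT(\Omega_H)$.
\end{proof}

\section{Sharpness of the exponent}
\label{sec:sharpness}

The lower bound is of a classical type; see~\cite{Liflyand}. We include a short
proof because the boundary has been perturbed. It uses van der Corput's
estimate~\cite[Theorem~5.9]{Titchmarsh}: if $\gamma\leq|\phi''|\leq C\gamma$ on an
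interval of length $M\geq1$, then the sum of $e^{i\phi(m)}$ over the integers of
that interval is $O(M\gamma^{1/2}+\gamma^{-1/2})$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Averaging a projection over all translations produces the Fourier projection and
does not increase the norm. It therefore suffices to show that
$\|D_H\|_1\geq c\sqrt n$, where
\[
D_H(x,y)\coloneqq\sum_{(m,k)\in\Omega_H}e^{i(mx+ky)}.
\]
Since $h$ is even, concave, and not constant, there is a nondegenerate interval
$[\xi',\xi'']$ on which $h''\leq-c$. Let $J\coloneqq[n\xi',n\xi'']\cap\Z$ and
\[
\Phi(x,y)\coloneqq\sum_{m\in J}e^{i(mx+\varphi(m)y)}.
\]
With $C$ as in~\eqref{eq:rounding}, put $y_0\coloneqq1/(2C+2)$. For
$y_0\leq y\leq2y_0$, van der Corput's estimate gives $|\Phi|=O(\sqrt n)$. Moreover,
\[
\frac{i\sin(y/2)}{\pi}\int_{-\pi}^{\pi}D_H\overline\Phi\,dx
=\sum_{m\in J}\Bigl(e^{i(H(m)+1/2-\varphi(m))y}
-e^{-i(H(-m)+1/2+\varphi(m))y}\Bigr).
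\]
Integrate over $y_0\leq y\leq2y_0$. Each of the first exponentials has real part at
least $\cos1$, and each of the second has integral $O(1/n)$. It follows that
$cn\leq\sqrt n\,\|D_H\|_1$.
\end{proof}

\section{The unmodified spectrum}
\label{sec:unrounded}

\begin{proof}[Proof of Corollary~\ref{cor:norming}]
The set $\Omega_H$ contains $n\cK\cap\Z^2$ and has only $O(n)$ further elements. Take
the nodes of Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:landau}]
We may assume that $f$ is real. Fix a real Schwartz function $\chi$ with compactly
supported Fourier transform such that $\chi(0)=1$ and
$\sum_{\gamma\in\Z^2\setminus\{0\}}|\chi(2\pi\gamma)|\leq1/2$. Choose a constant
$C_3$ with $\operatorname{supp}\widehat\chi\subset C_3\cK$. Let $X$ be as in
Theorem~\ref{thm:upper}, and extend it periodically to $\widetilde X\subset\R^2$.

Suppose that $f$ is bounded and has spectrum in $(n-C_3)\cK$. For
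$\mathbf x_0\in\R^2$, the function
\[
\mathbf x\longmapsto\sum_{\gamma\in\Z^2}
f(\mathbf x+2\pi\gamma)\,\chi(\mathbf x+2\pi\gamma-\mathbf x_0)
\]
belongs to $\cT(\Omega_H)$. It is bounded by $C\sup_{\widetilde X}|f|$ on $X$, and its
modulus at $\mathbf x_0$ is at least $|f(\mathbf x_0)|-\|f\|_\infty/2$. Taking the
supremum over $\mathbf x_0$ gives
$\|f\|_\infty\leq n^{1/2+o(1)}\sup_{\widetilde X}|f|$.

The dilate $(n-C_3)\widetilde X$ therefore satisfies the same inequality for the
spectrum $\cK$. Its density is $(1+O(1/n))|\cK|/4\pi^2$, and it remains to choose
$n\asymp1/\delta$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the exponent in
Problem~\ref{prob:main} for the bodies considered here, up to the choice of
rounding. The number of levels is only a power of $\log\log n$, because from level
$\nu_0$ onwards each level raises the number of bands to a fixed power greater than
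one. This is what keeps the accumulated loss below every power of $n$. We have not
tried to optimise the factor $\exp(C(\log\log n)^6)$.

The flat sides enter through the main lattice. Since $h(\alpha)>0$, a number of rows
proportional to $n$ can resolve every horizontal frequency without measuring
anything twice. For the full disc, such rows would overdetermine the short columns
of the spectrum near its two ends, and we do not know how to reuse those
measurements. The sphere has the further difficulty that its local spectrum, in any
system of coordinates, varies from point to point.

The question of Womersley and Sloan therefore remains open. Our result shows that a
negative answer at the level of exponents cannot follow from curvature of the
spectrum alone. It also suggests that the linear growth observed in low degrees may
not be the final rate.

\end{document}
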